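\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1 Step:}}}

\begin{document}

\title{Euler Estimates for Rough Differential Equations with Lipschitz Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Lipschitz vector fields admit step-$N$ Euler estimates for
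rough differential equations: exactly those whose $(N+1)$-fold derivatives
along themselves are bounded. Our estimate is optimal in its dependence on
this bound, on the Lipschitz constant and on the rough path norm. For the
geodesic approximations of Friz and Victoir, the necessary and sufficient
condition is that the distributional Lie brackets of length $N+1$ be bounded.

As an application, we show that under this bracket condition $\Lip^\beta$
vector fields give unique solutions along $p$-rough paths when
$(p-1)/N+1/\beta\le 1$. The threshold is sharp for every $\beta\in[1,N]$.
\end{abstract}

\section*{Introduction}

This paper concerns the rough differential equation (RDE)
\[
dy=V_1(y)\,d\bx^1+\dots+V_d(y)\,d\bx^d
\]
in $\R^e$, driven by a weak geometric $p$-rough path on $[0,1]$. Fix an integer
$N>p-1$. Let $M$ bound the $1/p$-H\"older norm of the step-$N$ lift of $\bx$,
and put $h=M(t-s)^{1/p}$. Extending work of Davie \cite{Da}, Friz and Victoir
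\cite{FV08} proved, for $\Lip^N$ vector fields and $N\ge[p]+1$, that the
step-$N$ Euler scheme $I[y_s,N,\bx_{s,t}]$ has error at most
$C(M)(t-s)^{(N+1)/p}$, where $\ln C(M)=O((\ln M)^2)$. Their main tool is the
\emph{geodesic approximation} $\pi_{s,t}(y_s)$, obtained by solving the ODE
along a shortest path with signature $\bx_{s,t}$.

The bound was improved to $C(|V|_{\Lip^N}h)^{N+1}$, for all $N\ge[p]$, in
\cite[Chapter 10]{FV10}. There are now dimension-free versions \cite{BGLY} and
versions with factorial decay in $N$ \cite{BLY,Ya}. The hypotheses on the vector
fields have also been relaxed \cite{Le,BC}. Driver \cite{Dr2} treats smooth
fields whose brackets of length at most $[p]$ are bounded and have bounded
derivative. Agabiti, Bonicelli and Zambotti \cite{ABZ} obtain a priori
estimates, also for branched rough paths, when the coefficients of the
step-$[p]$ scheme are Lipschitz (H\"older suffices at the top order). In all
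these results the higher coefficients, or the brackets, must be regular in
every direction of space.

We show that this is unnecessary. Assume only that the $V_i$ are Lipschitz,
with constant $L$. Let $A$ be the supremum of the derivatives
$V_{i_0}\cdots V_{i_N}H$, where $H$ is the identity map, and let $B$ be the
supremum of the Lie brackets of length $N+1$. (Section 2 gives these a meaning
for Lipschitz fields.) If $A$ or $B$ is finite then solutions exist, and by
Theorem \ref{main} each of them satisfies
\begin{align}
|y_t-y_s-I[y_s,N,\bx_{s,t}]|&\le C\,A\,\frac{h^{N+1}}{(N+1)!}\,(1+Lh)^{p-1},\label{introE}\\
|y_t-\pi_{s,t}(y_s)|&\le C\,B\,\frac{h^{N+1}}{(N+1)!}\,e^{5pLh},\label{introG}
\end{align}
with an explicit $C=C(p,N)$ independent of $d$ and $e$. Both hypotheses are
necessary. For \emph{every} Lipschitz family, the best constants in the Euler
and geodesic estimates for small $h$ are comparable to $A$ and $B$ respectively
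(Theorem \ref{converse}). The factor $(1+Lh)^{p-1}$ is optimal too (Example
\ref{growth}). For bounded $\Lip^N$ fields we recover the bound of \cite{FV10}
quoted above.

At this regularity solutions need not be unique. If $B<\infty$ and the fields
are locally $\Lip^\beta$, we prove uniqueness when
\begin{equation}\label{threshold}
\frac{p-1}{N}+\frac1\beta\le1,
\end{equation}
and we give counterexamples whenever this fails and $\beta\le N$. For
$\beta=N$ this is the classical condition $\beta\ge p$. But for any $p$, an
arbitrarily small $\beta-1>0$ suffices once long enough brackets are bounded.

Several ideas are borrowed. The dyadic argument of Section 4 is that of
\cite{Da,FV08}. For $Lh\le1$, estimate (\ref{introE}) comes from isolating the
two facts about ODEs that this argument uses. The treatment of the borderline
case of (\ref{threshold}), and the type of counterexample, also go back to
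\cite{Da}. Error bounds in terms of commutators are known for linear equations
\cite{CST} and, with Lipschitz bounds on the brackets, for smooth flows
\cite{Dr1}; see also the integral formulae of \cite{FR}. Contracting a loop by
dilations, and counting the commutators needed to fill it, are devices from
the study of isoperimetric inequalities in nilpotent groups \cite{Gr,GHR}. The
case $N=1$, $B=0$ of our bracket criterion is the commutativity theorem of
Rampazzo and Sussmann \cite{RS}.

We do not settle the dependence on $N$ in terms of the step-$[p]$ norm of
$\bx$. As in the generalized Davie lemma of \cite{FV08}, $M$ refers to the
step-$N$ lift, and we do not track the constant relating the two norms. In
particular (\ref{introE}) does not contain the factorial decay of \cite{BLY}.

\begin{notation}
Throughout, $N\ge1$ is an integer, $1\le p<N+1$ and $\theta=(N+1)/p>1$. Norms
on $\R^d$ and $\R^e$ are Euclidean. A constant indexed by the number of a
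statement is defined there. Other constants may change from line to line, and
$C_N$ depends only on $N$. If $m<\beta\le m+1$ with $m$ an integer, a map is
$\Lip^\beta$ if its derivatives of order $0,\dots,m$ are bounded and the last
is $(\beta-m)$-H\"older.
\end{notation}

\section{Preliminaries: Signatures and Rough Paths}

A \emph{path} is a Lipschitz map $w$ from a compact interval to $\R^d$. We write
$|w|$ for its length, $w*w'$ for concatenation, $\bar w$ for reversal, and
$S_N(w)\in T^N=\bigoplus_{k=0}^N(\R^d)^{\otimes k}$ for the step-$N$ signature.
The following facts can be found in \cite[Sections 2 and 3]{FV08} and
\cite[Chapters 7--9]{FV10}.

The signatures form a group $G^N\subset T^N$, nilpotent of step $N$, and
\[
S_N(w*w')=S_N(w)\otimes S_N(w'),\quad S_N(\bar w)=S_N(w)^{-1},\quad
S_N(\lambda w)=\delta_\lambda S_N(w),
\]
where $\delta_\lambda$ multiplies level $k$ by $\lambda^k$. Every $\bg\in G^N$ is
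the signature of a shortest path, called a \emph{geodesic}. Its length $\|\bg\|$
defines a left-invariant metric which induces the usual topology.

A \emph{driver} is a map $\bx:[0,1]\to G^N$ with $\bx_0=1$ whose increments
$\bx_{s,t}=\bx_s^{-1}\otimes\bx_t$ satisfy
\begin{equation}\label{holder}
\|\bx_{s,t}\|\le h_{s,t}:=M(t-s)^{1/p},\qquad 0\le s\le t\le1,
\end{equation}
for some $M$. By Lyons' extension theorem \cite{Ly}, drivers are exactly the
step-$N$ lifts of $1/p$-H\"older weak geometric $p$-rough paths, and one may take
$M\le C(p,N,d)\|\bx\|_{1/p\text{-H\"ol}}$, the last norm being that of step
$[p]$. Every driver is a uniform limit of lifts $t\mapsto S_N(x_n|_{[0,t]})$ of
paths, which satisfy (\ref{holder}) with $3M$ in place of $M$.

For a linear map $Q:T^N\to\R^e$ put
$\|Q\|_r=\sup\{|Q(\bg)|:\bg\in G^N,\ \|\bg\|\le r\}$.

\begin{lemma}\label{poly}
For $0<r\le R$, $k\le N$ and unit vectors $a_1,\dots,a_k$,
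\[
\|Q\|_R\le(2R/r)^N\|Q\|_r,\qquad
|Q(a_1\otimes\dots\otimes a_k)|\le C_Nr^{-k}\|Q\|_r .
\]
\end{lemma}

\begin{proof}
If $\|\bg\|\le R$, then $\lambda\mapsto Q(\delta_\lambda\bg)$ is a polynomial of
degree at most $N$, bounded by $\|Q\|_r$ on $[-r/R,r/R]$. Chebyshev's extremal
property bounds its value at $1$. Next, $Q(a_1\otimes\dots\otimes a_k)$ is the
coefficient of $\lambda_1\cdots\lambda_k$ in
$Q(e^{\lambda_1a_1}\otimes\dots\otimes e^{\lambda_ka_k})$. This polynomial has
degree at most $N$ and is bounded by $\|Q\|_r$ when all $|\lambda_i|\le r/N$.
\end{proof}

\section{Preliminaries II: Euler Scheme and Lie Brackets}

Put $V_a=\sum_ia^iV_i$. Our standing assumption is
\[
|V_a(y)-V_a(y')|\le L|a|\,|y-y'|,\qquad a\in\R^d,\ y,y'\in\R^e .
\]
Let $\phi^a_t$ be the flow of $V_a$, and let $\pi_w(y)$ be the end point of the
solution of $dy=V(y)\,dw$ started at $y$. Then
$\pi_{w*w'}=\pi_{w'}\circ\pi_w$ and $\pi_{\bar w}=\pi_w^{-1}$. By Gronwall's
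lemma $\pi_w$ is $e^{L|w|}$-Lipschitz, and
\begin{equation}\label{move}
|\pi_w(y)-y|\le|w|e^{L|w|}\max_{|a|=1}|V_a(y)| .
\end{equation}

The Euler scheme involves only derivatives along the vector fields, so we ask
for no others. Similar classes are studied in \cite{MM}.

\begin{definition}\label{defA}
Suppose there are continuous maps $F_k$, $0\le k\le N$, from $\R^e$ to the linear
maps $(\R^d)^{\otimes k}\to\R^e$, with $F_0(y)=y$ and
\[
\frac{d}{dt}F_k(\phi^a_ty)(\ba)=F_{k+1}(\phi^a_ty)(a\otimes\ba),\qquad k<N,\
\ba\in(\R^d)^{\otimes k}.
\]
Let $A\in[0,\infty]$ be the least constant such that
$t\mapsto F_N(\phi^a_ty)(a_1\otimes\dots\otimes a_N)$ is $A$-Lipschitz for all $y$
and all unit vectors $a,a_1,\dots,a_N$. If no such maps exist, put $A=\infty$. The
step-$N$ Euler scheme is given by
\[
P_y(\bg)=\sum_{k=0}^NF_k(y)(\bg^k),\qquad I[y,N,\bg]=P_y(\bg)-\bg^0y .
\]
\end{definition}

For smooth fields, $F_k(y)(a_1\otimes\dots\otimes a_k)=V_{a_1}\cdots V_{a_k}H(y)$
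and $A=\sup\|V_{a_0}\cdots V_{a_N}H\|_\infty$, the supremum being over unit
vectors.

\begin{lemma}\label{taylor}
If $A<\infty$, then $|\pi_w(y)-P_y(S_N(w))|\le A|w|^{N+1}/(N+1)!$ for all $w$
and $y$.
\end{lemma}

\begin{proof}
Let $w$ be piecewise linear, let $y_r$ be the solution, and let $\ell_r$ be the
length of $w$ up to time $r$. Integrating $N$ times, the difference equals
\[
\int_{r_1<\dots<r_N}\bigl(F_N(y_{r_1})-F_N(y)\bigr)
(\dot w_{r_1}\otimes\dots\otimes\dot w_{r_N})\,dr .
\]
The integrand is at most $A\ell_{r_1}\prod_i|\dot w_{r_i}|$, which gives the
bound. For general $w$, approximate $\dot w$ in $L^1$ by step functions.
\end{proof}

For a vector field $W\in L^\infty_{\rm loc}$, the bracket
$[V_a,W]=DW\,V_a-DV_a\,W$ is the distribution defined by
\begin{equation}\label{bracket}
\langle[V_a,W],\varphi\rangle=-\int W\cdot\bigl(D\varphi\,V_a+(\dv V_a)\varphi
+DV_a^{\top}\varphi\bigr),\qquad\varphi\in C_c^\infty(\R^e,\R^e).
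\end{equation}

\begin{definition}\label{defB}
Suppose that the brackets $[V_{a_k},[\dots,[V_{a_1},V_{a_0}]\dots]]$, formed
successively, belong to $L^\infty_{\rm loc}$ for all $k\le N$. Let
$B\in[0,\infty]$ be the supremum of the $L^\infty$ norms of those with $k=N$,
over unit vectors $a_0,\dots,a_N$. Otherwise put $B=\infty$.
\end{definition}

For $\Lip^N$ fields both $A$ and $B$ are at most $C|V|_{\Lip^N}^{N+1}$. Section 7
contains fields with $A,B<\infty$ which are not $\Lip^\beta$ for any $\beta>1$,
however large $N$ is.

\section{Paths with the Same Signature}

\begin{lemma}\label{loop}
Let $K=\min(A,B)<\infty$. If $S_N(w)=S_N(w')$ and $\ell=|w|+|w'|$, then
\begin{equation}\label{loopest}
|\pi_w(y)-\pi_{w'}(y)|\le K\frac{\ell^{N+1}}{(N+1)!}e^{L\ell}\qquad\text{for all }y .
\end{equation}
\end{lemma}

\begin{proof}
With $A$ in place of $K$ this follows from Lemma \ref{taylor}. So assume
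$B<\infty$. Replacing $w$ by $\bar w'*w$ and $y$ by $\pi_{w'}(y)$, we may assume
that $w'$ is constant, so that $S_N(w)=1$. Parametrize $w$ by $[0,1]$.

\step{First} Define time-dependent vector fields by
\[
Z^1_t=V_{w_t-w_0},\qquad Z^{k+1}_t=\int_0^t[V_{\dot w_r},Z^k_r]\,dr,\quad k\le N .
\]
Each $Z^k_t$ is a combination of brackets of length $k$, whose coefficients are
the $k$-fold iterated integrals of $w|_{[0,t]}$. Hence $Z^k_1=0$ for $k\le N$.
With $\ell_t$ the length up to time $t$, we also have
$\|\dot Z^{N+1}_t\|_\infty\le B|\dot w_t|\ell_t^N/N!$.

Let a superscript $\delta$ denote mollification in space at scale $\delta\le1$.
If $W$ and $[V_i,W]$ are in $L^\infty_{\rm loc}$, then
\begin{equation}\label{DL}
[V_i^\delta,W^\delta]-[V_i,W]^\delta\to0\quad\text{in }L^1_{\rm loc}.
\end{equation}
Indeed, the commutator lemma \cite[Lemma II.1]{DL} states that
$DW^\delta\,V_i-(DW\,V_i)^\delta\to0$ in $L^1_{\rm loc}$ for Lipschitz $V_i$ and
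locally bounded $W$. Also $DW^\delta(V_i^\delta-V_i)\to0$, since
$|V_i^\delta-V_i|\le L\delta$ and $\delta DW^\delta\to0$ in $L^1_{\rm loc}$.
Finally $DV_i^\delta\,W^\delta$ and $(DV_i\,W)^\delta$ have the same limit.

By (\ref{DL}), the errors
$E^k_t=[V^\delta_{\dot w_t},Z^{k,\delta}_t]-\dot Z^{k+1,\delta}_t$ satisfy
$\sum_{k\le N}|E^k_t|\le\varepsilon_\delta$, where the function
$\varepsilon_\delta$ does not depend on $t$ and tends to $0$ in $L^1_{\rm loc}$.

\step{Second} For $\lambda\in[0,1]$ let $y^\lambda$ solve
$\dot y^\lambda=\lambda V^\delta_{\dot w}(y^\lambda)$ with $y^\lambda_0=y$, and set
\[
\eta_t=\partial_\lambda y^\lambda_t-\sum_{k=1}^N(-\lambda)^{k-1}Z^{k,\delta}_t(y^\lambda_t).
\]
Then $\eta_0=0$ and $\eta_1=\partial_\lambda y^\lambda_1$. Evaluating all fields
at $y^\lambda_t$, we have
\begin{align*}
\frac d{dt}\partial_\lambda y^\lambda_t&=\lambda DV^\delta_{\dot w}\,\partial_\lambda y^\lambda_t+\dot Z^{1,\delta}_t,\\
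\frac d{dt}Z^{k,\delta}_t(y^\lambda_t)&=\lambda DV^\delta_{\dot w}\,Z^{k,\delta}_t
+\dot Z^{k,\delta}_t+\lambda\dot Z^{k+1,\delta}_t+\lambda E^k_t .
\end{align*}
The sum over $k$ telescopes, and leaves
\[
\dot\eta_t=\lambda DV^\delta_{\dot w}\,\eta_t+(-\lambda)^N\dot Z^{N+1,\delta}_t
+\sum_{k=1}^N(-\lambda)^kE^k_t .
\]
Gronwall's lemma and integration in $\lambda$ give
\[
|y^1_1-y|\le e^{L\ell}\Bigl(B\frac{\ell^{N+1}}{(N+1)!}
+\int_0^1\!\!\int_0^1\varepsilon_\delta(y^\lambda_t)\,dt\,d\lambda\Bigr).
\]
The maps $y\mapsto y^\lambda_t$ are bi-Lipschitz and locally bounded, uniformly in
$\delta,\lambda,t$. So the double integral tends to $0$ in $L^1_{\rm loc}(dy)$,
while $y^1_1\to\pi_w(y)$. This proves (\ref{loopest}) for almost every $y$, and
by continuity for all $y$.
\end{proof}

\section{Davie Estimates for Lipschitz Vector Fields}

In this section and the next, $K=\min(A,B)$ is finite and $\bx$ is a driver.
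Choose a geodesic $x^{s,t}$ for each $\bx_{s,t}$, and put
$\pi_{s,t}=\pi_{x^{s,t}}$.

\begin{definition}\label{solution}
A continuous map $y:[0,1]\to\R^e$ is a solution of the RDE if
\[
\Gamma_{s,t}:=y_t-\pi_{s,t}(y_s)=o(t-s)\quad\text{uniformly as }t-s\downarrow0 .
\]
\end{definition}

By Lemma \ref{loop}, and since $\theta>1$, the choice of geodesics is
irrelevant. The same lemma shows that if $\bx$ is the lift of a path, then the
ODE solution is a solution. If $A<\infty$, Lemma \ref{taylor} shows that the
definition is equivalent to that of Davie,
$y_t-P_{y_s}(\bx_{s,t})=o(t-s)$.

\begin{lemma}\label{davie}
Every solution satisfies, with $h=h_{s,t}$,
\[
|\Gamma_{s,t}|\le C_{\ref{davie}}\,K\frac{h^{N+1}}{(N+1)!}e^{5pLh},\qquad
C_{\ref{davie}}=\frac{3^{N+1}}{1-2^{1-\theta}} .
\]
\end{lemma}

\begin{proof}
For $s<t<u$ we have
\begin{equation}\label{split}
\Gamma_{s,u}=\Gamma_{t,u}+\bigl(\pi_{t,u}(y_t)-\pi_{t,u}(\pi_{s,t}y_s)\bigr)
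+\bigl(\pi_{t,u}\circ\pi_{s,t}-\pi_{s,u}\bigr)(y_s).
\end{equation}
The second term is at most $e^{Lh_{t,u}}|\Gamma_{s,t}|$. The third compares
$x^{s,t}*x^{t,u}$ and $x^{s,u}$, which have the same signature, so Lemma
\ref{loop} applies to it with $\ell\le3h_{s,u}$.

Now fix $s<t$ and put $h_j=2^{-j/p}h$. Let $g_j$ be the maximum of $|\Gamma|$ over
the $2^j$ dyadic subintervals of $[s,t]$ of generation $j$. Splitting at
midpoints,
\[
g_j\le2e^{Lh_{j+1}}g_{j+1}+K\frac{(3h_j)^{N+1}}{(N+1)!}e^{3Lh}.
\]
We have $\sum_{j\ge1}h_j\le2ph$ and $2^jh_j^{N+1}=2^{j(1-\theta)}h^{N+1}$.
Moreover $2^jg_j\to0$ because $y$ is a solution. Iterating, and using
$2p+3\le5p$, gives the claim.
\end{proof}

\begin{proposition}\label{limit}
Let drivers $\bx^n$ satisfy (\ref{holder}) with a common $M$ and converge
uniformly to $\bx$. Let $y^n$ be corresponding solutions started at $y_0$. Then
$(y^n)$ is relatively compact in the uniform topology, and every limit point is
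a solution driven by $\bx$. In particular, every driver has a solution started
at $y_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{davie} and (\ref{move}), the $y^n$ are uniformly bounded (take
$s=0$), and then uniformly $1/p$-H\"older. Let $y$ be the limit of a subsequence.
Fix $s<t$, and let $v_n$ be a geodesic for $\bx_{s,t}^{-1}\otimes\bx^n_{s,t}$, so
that $|v_n|\to0$. The path $x^{s,t}*v_n$ has signature $\bx^n_{s,t}$. By Lemmas
\ref{loop} and \ref{davie},
\[
|y^n_t-\pi_{v_n}(\pi_{s,t}y^n_s)|\le C(h_{s,t}+|v_n|)^{N+1},
\]
with $C$ independent of $n,s,t$. In the limit $|\Gamma_{s,t}|\le C(t-s)^\theta$.
For the last assertion, approximate $\bx$ by lifts of paths.
\end{proof}

\section{Euler Estimates for RDEs}

\begin{theorem}\label{main}
Let $V_1,\dots,V_d$ be Lipschitz with $K=\min(A,B)<\infty$, and let $\bx$ satisfy
(\ref{holder}) with $1\le p<N+1$. The RDE has a solution from every starting
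point. Every solution satisfies the following for $0\le s<t\le1$, with
$h=M(t-s)^{1/p}$.

\noindent(a) The geodesic estimate
\[
|y_t-\pi_{s,t}(y_s)|\le C_{\ref{davie}}\,K\frac{h^{N+1}}{(N+1)!}e^{5pLh}.
\]
(b) If $A<\infty$, the Euler estimate
\[
|y_t-y_s-I[y_s,N,\bx_{s,t}]|\le C_{\ref{main}}\,A\frac{h^{N+1}}{(N+1)!}(1+Lh)^{p-1},
\qquad C_{\ref{main}}=\frac{e^{7p}\,6^{N+1}}{1-2^{1-\theta}} .
\]
(c) Suppose also that $\|V_a\|_\infty\le v|a|$, and let $\Lambda\ge L$ satisfy
$K\le v\Lambda^N$. Then
\[
|y_t-y_s|\le C(p,N)\,vh(1+\Lambda h)^{p-1}.
\]
If moreover $A\le v\Lambda^N$, the Euler error is at most
$C(p,N)\,v\Lambda^Nh^{N+1}$.
\end{theorem}

\begin{proof}
Existence and (a) are Proposition \ref{limit} and Lemma \ref{davie}.

(b) Divide $[s,t]$ into $n=[(Lh)^p]+1$ equal intervals $[t_i,t_{i+1}]$, and put
$r=hn^{-1/p}$. Then
\begin{equation}\label{count}
h_{t_i,t_{i+1}}=r,\qquad Lr\le1,\qquad nr\le h(1+Lh)^{p-1}.
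\end{equation}
Consider the linear maps
\[
Q_i(\bg)=P_{y_{t_{i+1}}}(\bg)-P_{y_{t_i}}(\bx_{t_i,t_{i+1}}\otimes\bg).
\]
We have no control of the spatial increments of the $F_k$, so we estimate $Q_i$
by testing it on short paths. Let $\bg=S_N(w)$ with $|w|\le r$. By Lemma
\ref{taylor}, the two terms of $Q_i(\bg)$ are within $Ar^{N+1}/(N+1)!$ and
$A(2r)^{N+1}/(N+1)!$ of
\[
\pi_w(y_{t_{i+1}})\quad\text{and}\quad\pi_w(\pi_{t_i,t_{i+1}}y_{t_i})
\]
respectively. These two points are at distance at most
$e^{Lr}|\Gamma_{t_i,t_{i+1}}|$. Thus (a) gives
\[
\|Q_i\|_r\le\bigl(1+2^{N+1}+e^{5p+1}C_{\ref{davie}}\bigr)\frac{Ar^{N+1}}{(N+1)!}
\le e^{7p}C_{\ref{davie}}\frac{Ar^{N+1}}{(N+1)!}.
\]
By telescoping,
\[
y_t-P_{y_s}(\bx_{s,t})=\sum_{i=0}^{n-1}Q_i(\bx_{t_{i+1},t}).
\]
Since $\|\bx_{t_{i+1},t}\|\le h$, Lemma \ref{poly} bounds this sum by
\[
n\Bigl(\frac{2h}r\Bigr)^Ne^{7p}C_{\ref{davie}}\frac{Ar^{N+1}}{(N+1)!}
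=2^Ne^{7p}C_{\ref{davie}}\frac{Ah^N}{(N+1)!}\,nr,
\]
and (\ref{count}) finishes the proof of (b).

(c) Subdivide in the same way, with $\Lambda$ in place of $L$. By (a), each
increment of $y$ is at most $vr+CKr^{N+1}\le Cvr$. Summing gives the first
bound. The second follows from (b) if $\Lambda h\le1$. Let $\Lambda h>1$. Lemma
\ref{taylor} gives $\|I[y,N,\cdot]\|_{1/\Lambda}\le2v/\Lambda$, so Lemma \ref{poly}
gives $|I[y_s,N,\bx_{s,t}]|\le2^{N+1}v\Lambda^{N-1}h^N$. Both this and the bound
on $|y_t-y_s|$ are at most $Cv\Lambda^Nh^{N+1}$, because $p-1<N$.
\end{proof}

\begin{remark}
For $\Lip^N$ fields take $v=\Lambda=C|V|_{\Lip^N}$ in (c). This gives the Euler
error $C(|V|_{\Lip^N}h)^{N+1}$ and the H\"older bound $O(M^p)$ of \cite{FV10}.
If $B=0$, then (a) says that $y_t=\pi_{0,t}(y_0)$ exactly.
\end{remark}

\begin{remark}
Linear growth can be allowed. Suppose that the brackets of length $N+1$ are only
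$O(1+|y|)$. For $\ell\le3$, the curves in the proof of Lemma \ref{loop} stay in a
ball of radius $C(1+|y|)$, so (\ref{loopest}) holds with $K=C(1+|y|)$. The proof
of Lemma \ref{davie} uses (\ref{loopest}) only at points of the solution. Hence
\[
|\Gamma_{s,t}|\le Ch^{N+1}\sup_{[s,t]}(1+|y|)\qquad\text{for }h\le1 .
\]
With (\ref{move}), this gives $\sup_{[s,t]}(1+|y|)\le2(1+|y_s|)$ for small $h$.
Therefore $1+|y_t|\le(1+|y_0|)e^{C(1+M^p)}$, and Proposition \ref{limit} remains
valid. The same argument applies, and bounds the Euler error by the same
quantity, if the derivative of $F_N$ along the flows is $O(1+|y|)$. This covers
the case in which $F_1,\dots,F_N$ are Lipschitz.
\end{remark}

\section{Optimality}

A path $w$ run at constant speed on $[0,1]$ is a driver with $M=|w|$. So any
estimate of the form (a) or (b) implies the corresponding hypothesis below.

\begin{theorem}\label{converse}
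Let $V_1,\dots,V_d$ be Lipschitz, and let $\kappa\ge0$ and $r_0>0$.

\noindent(a) Suppose that $|\pi_w(y)-y|\le\kappa|w|^{N+1}$ for all $y$ and all
paths with $S_N(w)=1$ and $|w|\le r_0$. Then $B\le C_N\kappa$.

\noindent(b) Suppose that there are linear maps $P_y:T^N\to\R^e$ such that
$|\pi_w(y)-P_y(S_N(w))|\le\kappa|w|^{N+1}$ for all $y$ and all paths with
$|w|\le r_0$. Then $A\le C_N\kappa$, and $P_y$ is the Euler scheme.

In particular, by Lemma \ref{taylor}, $B\le C_NA$.
\end{theorem}

\begin{proof}
(b) Let $F_k(y)$ be the restriction of $P_y$ to level $k$. The constant path shows
that $F_0(y)=y$. For $r\le r_0$ we have
$\|P_y-P_{y'}\|_r\le e^{Lr}|y-y'|+2\kappa r^{N+1}$. Apply Lemma \ref{poly}, and let
$y'\to y$ and then $r\to0$. This shows that each $F_k$ is continuous.

Next let $|a|=1$ and $|t|\le r_0/2$, and put
$Q(\bg)=P_{\phi^a_ty}(\bg)-P_y(e^{ta}\otimes\bg)$. On $\bg=S_N(w)$ both terms
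approximate $\pi_w(\phi^a_ty)$, so $\|Q\|_{|t|}\le C_N\kappa|t|^{N+1}$. For
$\ba=a_1\otimes\dots\otimes a_k$ with unit factors, Lemma \ref{poly} gives
\[
\Bigl|F_k(\phi^a_ty)(\ba)-\sum_{j=0}^{N-k}\frac{t^j}{j!}F_{k+j}(y)(a^{\otimes j}\otimes\ba)\Bigr|
\le C_N\kappa|t|^{N+1-k}.
\]
For $k<N$ this gives the derivative required in Definition \ref{defA}. For $k=N$
it gives the Lipschitz bound.

(a) The hypothesis controls commutators of flows run for equal times. To
differentiate, we need one of the times to be much shorter than the others.

\step{First} Fix $\epsilon>0$, and call the maps $\phi^a_\epsilon$, $|a|=1$,
\emph{letters}. Products are compositions, $[f,g]=fgf^{-1}g^{-1}$, and the
\emph{length} of a product of letters is the least number of letters needed to
write it. A \emph{basic commutator} of order $0$ is a letter. One of order $k$ is
$[\sigma,c]$, where $\sigma$ is a letter and $c$ is basic of order $k-1$.

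We claim the following. If $g_1,\dots,g_k$ have length at most $n$, where $n\ge1$,
and $\sigma$ is a letter, then
\[
[g_k,[\dots,[g_1,\sigma]\dots]]=\prod_{j=1}^mf_jc_jf_j^{-1},\qquad m\le C_kn^k,
\]
where the $c_j$ are basic of order $k$, and the $f_j$ and the partial products
$U_j=\prod_{i\le j}f_ic_if_i^{-1}$ all have length at most $C_kn$.

This is trivial for $k=0$. Assume it for $k$, and let $g$ have length at most $n$.
Then
\[
[g,U_j]=[g,U_{j-1}]\cdot(U_{j-1}f_j)\,[f_j^{-1}gf_j,c_j]\,(U_{j-1}f_j)^{-1}.
\]
Write $f_j^{-1}gf_j=\sigma_1\cdots\sigma_q$ with $q\le(2C_k+1)n$, and put
$g'_i=\sigma_1\cdots\sigma_i$. The identity
\[
[g'_i,c_j]=g'_{i-1}[\sigma_i,c_j](g'_{i-1})^{-1}\cdot[g'_{i-1},c_j]
\]
expresses $[g'_q,c_j]$ as a product of $q$ conjugates of basic commutators of
order $k+1$, with partial products $[g'_q,c_j][g'_i,c_j]^{-1}$. Each new
conjugating element and each new partial product is a product of boundedly many
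elements of length $O(n)$. This proves the claim.

Put $|f|=\sup_y|f(y)-y|$. Then $|fg|\le|f|+|g|$, and
$|fcf^{-1}|\le\Lip(f)|c|$. A basic commutator of order $N$ equals $\pi_w$ for a
path with $S_N(w)=1$ and $|w|\le3\cdot2^N\epsilon$. So it satisfies
$|c|\le C_N\kappa\epsilon^{N+1}$ for small $\epsilon$. Fix $t>0$ and unit vectors
$a_0,\dots,a_N$. Take $\epsilon=t/n$ and $g_j=\phi^{a_j}_{-t}$. For large $n$ the
claim yields
\begin{equation}\label{thin}
\bigl|[g_N,[\dots,[g_1,\phi^{a_0}_\epsilon]\dots]]\bigr|\le C_N\kappa e^{C_NLt}\,t^N\epsilon .
\end{equation}

\step{Second} Define $T^a_tW=(D\phi^a_t)^{-1}\,W\circ\phi^a_t$ and
$\Delta^a_t=T^a_t-1$ on $L^\infty_{\rm loc}$. Say that a uniformly bi-Lipschitz
family $f_\epsilon$ has \emph{velocity} $W(y)$ at $y$ if, for every $R$,
\[
f_\epsilon(y')=y'+\epsilon W(y)+o(\epsilon)\quad\text{uniformly for }|y'-y|\le R\epsilon .
\]
Velocities add under composition and change sign under inversion. Suppose that
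$g$ is bi-Lipschitz and differentiable at $z$, and that $f_\epsilon$ has velocity
$W(z)$ at $z$. Then $gf_\epsilon g^{-1}$ has velocity $Dg(z)W(z)$ at $g(z)$. The
family $\phi^{a_0}_\epsilon$ has velocity $V_{a_0}$ everywhere. By Rademacher's
theorem, the commutator in (\ref{thin}) therefore has velocity
$\Delta^{a_N}_t\cdots\Delta^{a_1}_tV_{a_0}$ almost everywhere. Hence
\begin{equation}\label{diffs}
\|\Delta^{a_N}_t\cdots\Delta^{a_1}_tV_{a_0}\|_\infty\le C_N\kappa e^{C_NLt}\,t^N .
\end{equation}

\step{Third} We descend to lower differences, as in Marchaud's inequality. Put
$\|W\|_*=\|W/(1+|\cdot|)\|_\infty$. The operators $T^a_t$, for $|a|=1$ and
$t\le1$, are uniformly bounded in this norm. Let $\mu_k(t)$ be the supremum of
$\|\Delta^{a_k}_t\cdots\Delta^{a_1}_tV_{a_0}\|_*$ over unit vectors. It is bounded
on $(0,1]$. Insert $\Delta^a_{2t}=2\Delta^a_t+(\Delta^a_t)^2$ into a $k$-fold
difference of step $2t$, and expand. Every term but one contains at least $k+1$
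differences. Thus
\[
\mu_k(t)\le2^{-k}\mu_k(2t)+C\mu_{k+1}(t),\qquad t\le1/2 .
\]
If $\mu_{k+1}(t)\le Ct^{k+1}$, dividing by $t^k$ and summing over dyadic scales
gives $\mu_k(t)\le Ct^k$. By (\ref{diffs}) and downward induction, the fields
\[
W^k_t=t^{-k}\Delta^{a_k}_t\cdots\Delta^{a_1}_tV_{a_0},\qquad 0\le k\le N,
\]
are bounded in $L^\infty_{\rm loc}$ as $t\downarrow0$.

\step{Fourth} We identify their limits. For a test field $\varphi$, a change of
variables gives $\int T^a_tW\cdot\varphi=\int W\cdot\varphi_t$, where
\[
\varphi_t=|\det D\phi^a_{-t}|\,(D\phi^a_{-t})^\top\,\varphi\circ\phi^a_{-t}.
\]
Almost everywhere,
$D\phi^a_t-\mathrm{Id}=\int_0^tDV_a(\phi^a_r)D\phi^a_r\,dr$. As $r\to0$,
$D\phi^a_r\to\mathrm{Id}$ in $L^\infty$. Also $DV_a\circ\phi^a_r\to DV_a$ in
$L^1_{\rm loc}$, as one sees by approximating $DV_a$ by continuous functions. So
$(D\phi^a_t-\mathrm{Id})/t\to DV_a$ boundedly and in $L^1_{\rm loc}$, and
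\[
(\varphi_t-\varphi)/t\to-D\varphi\,V_a-(\dv V_a)\varphi-DV_a^\top\varphi\quad\text{in }L^1,
\]
with supports in a fixed compact set. Compare with (\ref{bracket}). If
$W^{k-1}_t\to W$ weak-$*$ in $L^\infty_{\rm loc}$, it follows that
$W^k_t\to[V_{a_k},W]$ as distributions. By the third step this limit lies in
$L^\infty_{\rm loc}$ and the convergence is weak-$*$. By induction, all brackets
of length at most $N+1$ exist in $L^\infty_{\rm loc}$. Letting $t\to0$ in
(\ref{diffs}) gives $B\le C_N\kappa$.
\end{proof}

Our examples use the following planar loop. Let $\alpha$ and $c_0$ be the unit
segments in the directions $e_1$ and $e_2$, and put
$c_{j+1}=\alpha*c_j*\bar\alpha*\bar c_j$. Started at the origin, $c_N$ has
$S_N(c_N)=1$. It moves vertically only above the points $0,\dots,N$, by a total
distance $2^N$, and by induction
\[
\int F(c_N^1)\,dc_N^2=\sum_{j=0}^N(-1)^{N-j}\binom NjF(j).
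\]
Fix a smooth $\chi$ with values in $[0,1]$, support in $(1/2,3/2)$ and
$\chi(1)=1$. Let $\gamma$ be $c_N$ or its reversal, chosen so that
$\int\chi(\gamma^1)\,d\gamma^2=N$.

\begin{example}\label{growth}
The factor $(1+Lh)^{p-1}$ in Theorem \ref{main} is optimal. In coordinates
$(u,z_0,\dots,z_N)$ take
\[
V_1=\partial_u,\qquad V_2=\chi(u)\partial_{z_0},\qquad V_3=\sum_{j=1}^Nz_{j-1}\partial_{z_j}.
\]
These fields are Lipschitz. Any $N+1$ of them, applied to a coordinate function,
give zero or a derivative of $\chi$, so $A<\infty$. Run $n$ copies of $\gamma$ on
$[0,1/2]$, and then the segment $n^{1/p}e_3$ on $[1/2,1]$. On the first half,
$\|\bx_{s,t}\|\le C\min(n(t-s),1)$, so (\ref{holder}) holds with $M=Cn^{1/p}$.

Start at the origin. Since $\bx_{0,1}=\exp(n^{1/p}e_3)$ and $V_3(0)=0$, the Euler
increment over $[0,1]$ vanishes. But the loops move $z_0$ to $Nn$, and the segment
then moves $z_N$ to $Nn^{1+N/p}/N!$. The error is thus at least $M^{N+p}/C$.

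Replacing $V$ by $\mu\nu V(\cdot/\mu)$ and $\bx$ by $\delta_{1/\nu}\bx$ multiplies
$L$, $A$, $h$ and the error by $\nu$, $\mu\nu^{N+1}$, $1/\nu$ and $\mu$. So the
bound (b) is attained, up to a constant depending on $p$ and $N$, for all
positive $A,L$ and all large $Lh$. In particular, for $p>1$ no bound in terms of
$A$ and $h$ alone is possible.
\end{example}

\section{Uniqueness and the Universal Limit Theorem}

\begin{theorem}\label{unique}
Let $1<p<N+1$ and $\beta\ge1$.

\noindent(a) Suppose that $(p-1)/N+1/\beta\le1$, and that the $V_i$ are Lipschitz
and locally $\Lip^\beta$, with $B<\infty$. Then every driver has exactly one
solution from each starting point. If drivers converge uniformly with a common
bound $M$, their solutions converge uniformly.

\noindent(b) Suppose that $(p-1)/N+1/\beta>1$ and $\beta\le N$. Then there are
$\Lip^\beta$ fields $V_1,V_2$ on $\R^2$, with $A,B<\infty$, and a driver having two
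different solutions from the origin. Both are uniform limits of ODE solutions
started at the origin.
\end{theorem}

\begin{proof}
(a) By Proposition \ref{limit} it suffices to prove uniqueness. Note that
$\beta>1$. Let $y,\tilde y$ be two solutions, and put $\xi=y-\tilde y$ and
$E=\Gamma-\tilde\Gamma$. All norms below are taken on a large ball, and constants
may depend on $V$, $M$ and this ball. Differentiating the ODE in its initial
point gives the standard bound $\|\pi_w-H\|_{\Lip^\beta}\le C|w|$ for $|w|\le2M$.

\step{First} We subtract the identities (\ref{split}) for $y$ and $\tilde y$. Put
$h=h_{s,u}$. The map $\pi_{t,u}\circ\pi_{s,t}-\pi_{s,u}$ has supremum at most
$Ch^{N+1}$ by Lemma \ref{loop}, and $\Lip^\beta$ norm at most $Ch$. By the
interpolation inequality
$\|Df\|_\infty\le C\|f\|_\infty^{1-1/\beta}\|f\|_{\Lip^\beta}^{1/\beta}$, its
Lipschitz constant is at most
\[
Ch^{1+N(1-1/\beta)}\le Ch^p .
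\]
For the middle terms let $G=\pi_{t,u}$ and $\nu=\min(\beta-1,1)$. Then
\[
|G(b+c)-G(b)-G(\tilde b+\tilde c)+G(\tilde b)|
\le\Lip(G)|c-\tilde c|+\|DG\|_{\nu\text{-H\"ol}}\,|\tilde c|^\nu|b-\tilde b| .
\]
Take $b=\pi_{s,t}(y_s)$, $c=\Gamma_{s,t}$, and likewise $\tilde b,\tilde c$. By
Lemma \ref{davie} the last term is at most $Ch^{1+(N+1)\nu}|\xi_s|$, and this is
at most $Ch^p|\xi_s|$ because $\nu\ge1-1/\beta$. Altogether,
\[
|E_{s,u}|\le|E_{t,u}|+e^{Lh_{t,u}}|E_{s,t}|+C(u-s)|\xi_s| .
\]

\step{Second} Apply this at midpoints through $n$ dyadic generations. The
exponential factors have bounded product, as in Lemma \ref{davie}. Each
generation contributes at most $C(u-s)\sup_{[s,u]}|\xi|$. On the $2^n$ remaining
intervals, Lemma \ref{davie} gives $|E|\le C2^{-n\theta}$. Since
$\xi_u=E_{s,u}+\pi_{s,u}(y_s)-\pi_{s,u}(\tilde y_s)$, there is $C_1\ge1$ such that,
for all $n$ and $s<u$,
\[
\sup_{[s,u]}|\xi|\le C_1\Bigl(|\xi_s|+n(u-s)\sup_{[s,u]}|\xi|+2^{-n(\theta-1)}\Bigr).
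\]
If $u-s\le1/(2C_1n)$, the middle term can be absorbed. So if $\xi_s=0$, then
$|\xi|\le(4C_1)^m2^{-n(\theta-1)}$ on the next $m$ intervals of length
$1/(2C_1n)$. Choose $\varepsilon>0$ with $(4C_1)^\varepsilon<2^{\theta-1}$, take
$m=\lceil\varepsilon n\rceil$ and let $n\to\infty$. We find that $\xi$ vanishes on
$[s,s+\varepsilon/(2C_1)]\cap[0,1]$. Repeating the argument gives $\xi=0$.

\medskip\noindent(b) Choose $q$ with $q^{\beta/N}\ge2^{N+2}$, and put
$\rho_k=q^{-k}$ and $r_k=\rho_k^{\beta/N}\ge\rho_k$. Let
$\eta\in C_c^\infty(0,\infty)$ take values in $[0,1]$ and equal $1$ on $[1/2,2q]$.
Let $\psi$ be smooth, positive on $(-1,0)$ and zero elsewhere. In coordinates
$(u,z)$ set
\[
V_1=\partial_u,\qquad V_2=f\,\partial_z,\qquad
f(u,z)=\psi(u)+\sum_{k\ge1}\rho_k^\beta\,\chi(u/r_k)\,\eta(z/\rho_k).
\]

\step{First} The terms of $f$ have disjoint supports in $u$. Derivatives of order
$j$ of the $k$th term are $O(\rho_k^{\beta-j})$. Hence $f\in\Lip^\beta$. On the
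support of the $k$th term, in the variables $u/r_k$ and $z/\rho_k$, the fields
$V_1$ and $V_2$ are $r_k^{-1}$ and $\rho_k^{\beta-1}$ times fixed smooth fields. So
a product of $m$ fields, $j\ge1$ of which are $V_2$, applied to the coordinate
$z$, is there of size
\[
O\bigl(\rho_k\,r_k^{-(m-j)}\rho_k^{(\beta-1)j}\bigr)
=O\bigl(\rho_k^\beta r_k^{-(m-1)}\bigr)=O\bigl(r_k^{N+1-m}\bigr).
\]
It follows that the partial sums of $f$ define smooth fields with uniformly
bounded $A$ and $L$, whose flows and Euler coefficients converge. The estimate of
Lemma \ref{taylor} passes to the limit, and Theorem \ref{converse} gives
$A,B<\infty$.

\step{Second} For $\vartheta\in(0,1]$, drive the ODE by the loop
$(r_k\gamma^1,\vartheta r_k\gamma^2)$, starting from $(0,z)$ with
$z\in[\rho_k,q\rho_k]$. Vertical moves occur only at $u=jr_k$, $0\le j\le N$. At
these points $f$ vanishes except for $j=1$, where only the $k$th term is present.
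So $z$ moves by at most $2^N\rho_k^\beta r_k\le\rho_k/4$, and it stays in the
region where $\eta(z/\rho_k)=1$. Its net increase is
$N\vartheta\rho_k^\beta r_k$. For a suitable $\vartheta=\vartheta_k$, therefore,
some number $n_k\le C\rho_k^{1-\beta}/r_k$ of these loops carries $(0,\rho_k)$
exactly to $(0,\rho_{k-1})$. Call this \emph{stage} $k$, and run each of its loops
at constant speed in time $r_k^p$. The duration of the stage is
\[
n_kr_k^p\le C\rho_k^{\,\beta\left(\frac{p-1}N+\frac1\beta-1\right)},
\]
which is summable by hypothesis.

Put $t_k=\sum_{j>k}n_jr_j^p$. Run stage $k$ on $[t_k,t_{k-1}]$, and rest on
$[t_0,t_0+1]$. Let $\bx_t$ be the signature of the part of the current loop
traversed so far, and put $\bx_0=1$. Within one loop,
$\|\bx_{s,t}\|\le Cr_k^{1-p}(t-s)\le C(t-s)^{1/p}$. Complete loops have trivial
signature, so the last bound holds for all $s<t$ with $2C$ in place of $C$. Up to
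a linear change of time, $\bx$ is a driver.

\step{Third} Let $x_n$ rest until time $t_n$ and then run stages $n,n-1,\dots,1$.
Its ODE solution from the origin stays on $z=0$, because $f(u,0)=0$ for $u\ge0$.

For large $n$ choose $\epsilon_n\to0$ with $\epsilon_n\psi(-\epsilon_n)=\rho_n$. Let
$\tilde x_n$ traverse the segments $-\epsilon_ne_1$, $\epsilon_ne_2$,
$\epsilon_ne_1$ in total time $\epsilon_n^p$, then run stages $n,\dots,1$, and then
rest. The three segments carry the origin to $(0,\rho_n)$, so its ODE solution
ends at $(0,1)$.

The lifts of $x_n$ and of $\tilde x_n$ satisfy (\ref{holder}) with a common $M$.
Both converge uniformly to $\bx$, since $\epsilon_n,t_n\to0$. Proposition
\ref{limit} gives two solutions, ending at $(0,0)$ and $(0,1)$.
\end{proof}

\begin{remark}
In the example, $\partial_u^{N-1}f$ is not locally Lipschitz when $\beta<N$. It is
at once a coefficient of the step-$N$ Euler scheme and a component of a bracket
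of length $N$. Thus Theorem \ref{main} applies to fields for which neither the
Euler coefficients nor the brackets are Lipschitz. For $\beta=1$ the fields are
not even $C^1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABZ} L. Agabiti, A. Bonicelli, L. Zambotti, Remainders of generalised
Taylor expansions and a priori bounds for rough differential equations,
arXiv:2607.18635.

\bibitem{BC} I. Bailleul, R. Catellier, Non-explosion criteria for rough
differential equations driven by unbounded vector fields, \textit{Ann. Fac. Sci.
Toulouse Math.} 29 (2020).

\bibitem{BLY} H. Boedihardjo, T. Lyons, D. Yang, Uniform factorial decay estimate
for the remainder of rough Taylor expansion, arXiv:1502.04116.

\bibitem{BGLY} Y. Boutaib, L. G. Gyurk\'o, T. Lyons, D. Yang, Dimension-free Euler
estimates of rough differential equations, arXiv:1307.4708.

\bibitem{CST} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, S. Zhu, Theory of Trotter
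error with commutator scaling, \textit{Phys. Rev. X} 11 (2021), 011020.

\bibitem{Da} A. M. Davie, Differential equations driven by rough paths: an
approach via discrete approximation, \textit{Appl. Math. Res. Express} (2007),
abm009.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \textit{Invent. Math.} 98 (1989), 511--547.

\bibitem{Dr1} B. K. Driver, On truncated logarithms of flows on a Riemannian
manifold, arXiv:1810.02414.

\bibitem{Dr2} B. K. Driver, Global existence of geometric rough flows,
arXiv:1810.03708.

\bibitem{FR} E. Feleqi, F. Rampazzo, Integral representations for
bracket-generating multi-flows, \textit{Discrete Contin. Dyn. Syst.} 35 (2015).

\bibitem{FV08} P. Friz, N. Victoir, Euler estimates for rough differential
equations, \textit{J. Differential Equations} 244 (2008), 388--412;
arXiv:math/0602345.

\bibitem{FV10} P. Friz, N. Victoir, \textit{Multidimensional Stochastic Processes
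as Rough Paths}, Cambridge University Press, 2010.

\bibitem{GHR} S. M. Gersten, D. F. Holt, T. R. Riley, Isoperimetric inequalities
for nilpotent groups, \textit{Geom. Funct. Anal.} 13 (2003), 795--814.

\bibitem{Gr} M. Gromov, \textit{Asymptotic Invariants of Infinite Groups}, London
Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

\bibitem{Le} A. Lejay, Global solutions to rough differential equations with
unbounded vector fields, \textit{S\'eminaire de Probabilit\'es XLIV}, Springer,
2012.

\bibitem{Ly} T. Lyons, Differential equations driven by rough signals,
\textit{Rev. Mat. Iberoamericana} 14 (1998), 215--310.

\bibitem{MM} A. Montanari, D. Morbidelli, Generalized Jacobi identities and
ball-box theorem for horizontally regular vector fields, arXiv:1201.5209.

\bibitem{RS} F. Rampazzo, H. J. Sussmann, Commutators of flow maps of nonsmooth
vector fields, \textit{J. Differential Equations} 232 (2007), 134--175.

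\bibitem{Ya} D. Yang, A remainder estimate for branched rough differential
equations, \textit{Electron. Commun. Probab.} 27 (2022), 1--12.

\end{thebibliography}

\end{document}
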